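\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathsf R}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ret}{\kw{ret}\,}
\newcommand{\letin}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\letrec}[1]{\kw{letrec}\ #1\ \kw{in}\ }
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\D}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}

\title{Full Abstraction for Probabilistic Call By Need}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a fully abstract semantics for a higher-order probabilistic language with recursive types and recursive sharing, that is, with the call-by-need $\kw{letrec}$. The language also has continuous sampling, arbitrary Borel primitives and memoized random functions on the reals. The multisets of calls recorded by probabilistic coherence spaces do not determine the behaviour of programs under cyclic sharing. We enrich them with a graph of demands and with the dependencies between the reals exchanged, and we compose these objects when no cycle arises. We prove that the semantics is compositional and adequate, and that two terms are observationally equivalent exactly when they have the same denotation.
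\end{abstract}

\section{Introduction}

A suspended probabilistic computation can be treated in three ways. Under call by name it is run again at every use. Under call by value it is run once, before any use. Under \emph{call by need} it is run at its first use, and the outcome is remembered. In the presence of random choice these disciplines give different distributions. The third is the one that lets a program handle a single infinite random object, such as a trajectory or a random function. It is central to lazy probabilistic languages~\cite{KMP,DKPS} and to stochastic memoization in Church~\cite{Church}.

Ehrhard and Tasson~\cite{ET} proved that probabilistic coherence spaces~\cite{DE} are fully abstract for a discrete probabilistic Call-By-Push-Value with recursive types. This accounts for the first two disciplines. Their thunks and fixpoints are unshared: reading the head of one of their random streams twice performs two independent draws. The purpose of this paper is to obtain full abstraction for the third discipline, in its general form where a shared computation may refer to its own result, and without restriction to discrete data.

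\subsection*{Sharing and probabilities.}
A probabilistic coherence space describes an interaction by the multiset of calls made to each function, together with their arguments and results. It forgets which call was made on behalf of which. Two phenomena make this information necessary.

First, a shared computation that demands its own result before producing it diverges. A context can feed the result of a function back into its argument, and so learn something about which uses of the result consult the argument. Section~\ref{sec:exden} gives two functions that assign the same weight to every multiset of calls, and a context in which they terminate with probabilities $15/256$ and $17/256$.

Second, a context can return to a program a real number that the program has just drawn. This is invisible if the inputs are fixed in advance, since it is then an event of measure zero.

In both cases the power of the context is limited by lexical scope. It has no mutable state, so it cannot carry a shared computation or a real number from one callback to an unrelated one. A fully abstract semantics has to record exactly what can be observed under this limitation.

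We interpret a term by \emph{demand diagrams}. A diagram consists of a finite tree of calls, a relation saying which calls are demanded by which, and Borel functions giving the reals sent in terms of the reals received. Two diagrams can interact when their union has no cycle. Four combinatorial conditions single out the diagrams that respect scope, and a \emph{test} is a deterministic diagram satisfying them. The denotation $\sem M$ assigns a finite measure on some $\mathbb R^n$ to each finite tree of calls and each test on that tree. Our main result, Theorem~\ref{th:fa}, is that
\[
M\sim M' \quad\Longleftrightarrow\quad \sem M=\sem{M'}
\]
at all types. At types without reals there are finitely many tests on each tree, and a denotation is a countable family of numbers, as in probabilistic coherence spaces.

Recursive sharing has well-known operational and categorical accounts~\cite{Launchbury,AF,Hasegawa}. Its combination with discrete probability was studied operationally in~\cite{SSM}. We know of no published fully abstract denotational semantics for this combination. For continuous distributions without sharing, there are adequate models~\cite{VKS,PW,EG} and operational characterizations of equivalence~\cite{WCGC,BCDG}. Crubill\'e~\cite{Crubille} records as open the problem of finding continuous counterparts of the full abstraction theorems for probabilistic coherence spaces. Memoization over a continuous domain is a further difficulty for measure-theoretic models~\cite{KS}.

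Several of our tools come from earlier work. Naming random choices by addresses is an implementation technique~\cite{WSG}, and symbolic execution with real samples is used in~\cite{MOPW}. Running a term against names for unknown functions is the method of trace semantics~\cite{Laird}. Our scope condition adapts the visibility of Hyland and Ong~\cite{HO}. The relation between causal structures, acyclicity and multisets of calls is studied in~\cite{CCPW}, where interactions are always free of deadlock; here deadlocks occur and are observable. Counting interactions up to symmetry appears in~\cite{TAO}. Finally, the idea of isolating one interaction as the multilinear coefficient of a parameterized context is due to Ehrhard, Pagani and Tasson~\cite{EPT,ET}.

\subsection*{Contents.}
Section~\ref{sec:lang} presents the language. Section~\ref{sec:model} defines diagrams, their composition and the interpretation of terms, and shows that the diagrams of terms respect scope. Section~\ref{sec:adequacy} proves that the interpretation commutes with composition, from which adequacy follows. Section~\ref{sec:fa} realizes every test as a coefficient of a context and concludes.

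\subsection*{Further developments.}
Our theorem is equational; it does not describe the observational preorder. We do not construct a model of linear logic, and the theorem says nothing about full abstraction of the cone models of~\cite{EG}. The denotation $\sem M$ identifies different families of diagrams, by pairing them with the tests on the same finite tree. It would be useful to have generators for these identifications.

\section{Probabilistic Call By Need}\label{sec:lang}

Types, values and terms are given by
\begin{align*}
\varphi,\psi &::= 1\mid \R\mid \varphi\otimes\psi\mid\varphi\oplus\psi\mid\varphi\Rightarrow\psi\mid\zeta\mid\kw{Rec}\,\zeta\cdot\varphi\\
V,W &::= x\mid \kappa(\vec V)\mid f(\vec V)\mid\lambda x.M\\
M,N &::= \ret V\mid \letin xMN\mid V\,W\mid \kw{case}\ V\ \kw{of}\ (\kappa(\vec x)\mapsto M_\kappa)_\kappa\\
&\quad\mid \kw{sample}\mid\kw{noise}\mid\kw{choose}_p(\vec V;M_1,\dots,M_n)\mid\letrec{x_1=M_1,\dots,x_n=M_n}N.
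\end{align*}
Here $\kappa$ ranges over the constructors: unit $()$, pairing, the two injections and $\kw{fold}$. The letter $f$ ranges over Borel functions $\mathbb R^m\to\mathbb R$, and $p$ over Borel functions $\mathbb R^m\to[0,1]^n$ with $\sum_ip_i\le1$. In both cases the arguments $\vec V$ have type $\R$. The type $\varphi\Rightarrow\psi$ is the type ${!}(\varphi\multimap\psi)$ of~\cite{ET}, and we write ${!}\varphi$ for $1\Rightarrow\varphi$.

Typing is standard, with the following additions.
\begin{itemize}
\item $\kw{sample}:\R$ draws uniformly from $[0,1]$.
\item $\kw{noise}:\R\Rightarrow\R$ creates a table that associates an independent uniform number with each real key, and always returns the same number for the same key.
\item $\kw{choose}_p$ has the common type of its branches. It runs $M_i$ with probability $p_i(\vec V)$ and diverges with the remaining probability. It subsumes coins, tests on reals and conditioning by scores at most $1$.
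\item In a $\kw{letrec}$, if $M_i:\varphi_i$ then $x_i:{!}\varphi_i$, and all the $x_i$ are in scope in all the $M_j$ and in $N$. We call $x_i$ a \emph{cell}. The application $x_i()$ forces it.
\end{itemize}
We write $\sum_ip_i\cdot M_i$ for a choice, $\Omega$ for the choice with no branch, and $M;N$ for a $\kw{let}$ with an unused variable. We write $\lambda\vec x.M$ for the function that takes a tuple apart and runs $M$. For closed values we put
\[
\overline V=\lambda\_.\,\ret V,\qquad G\circ F=\lambda x.\,\letin y{F\,x}G\,y .
\]

\subsection{Evaluation rules}\label{sec:eval}

We describe sharing without a heap. Every computation takes place at an address, and its random choices depend only on that address. The body of a cell always runs at the same address, so that forcing it twice gives the same outcome.

An \emph{address} is a \emph{root} followed by a word of natural numbers. Each address $\alpha$ has a \emph{random symbol} $\xi_\alpha$. An \emph{expression} is a finite set of symbols, its \emph{support}, together with a Borel function of these symbols. Applying a Borel function to expressions takes the union of their supports. \emph{Machine values} are built by constructors from expressions and from three kinds of functions:
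\[
\text{closures }\langle\lambda x.M,\rho\rangle,\qquad\text{cells }\langle H,\rho,\beta,i\rangle,\qquad\text{tables }\langle\beta\rangle .
\]
Here $\rho$ is an environment mapping variables to machine values, $\beta$ is an address, and $H$ is a list $x_1=M_1,\dots,x_n=M_n$. We write $\rho V$ for the machine value of $V$ in $\rho$, and $\rho_{H,\beta}$ for $\rho$ extended by $x_i\mapsto\langle H,\rho,\beta,i\rangle$ for $1\le i\le n$.

A \emph{task} is a pair $(\rho,M)$ or an application $u\cdot v$ of machine values. An \emph{oracle} $\omega$ is a finite partial function on addresses, which selects the branches of choices. Figure~\ref{fig:eval} defines evaluation. Given the oracle, a task at an address has at most one finite derivation. We read derivations depth first and from left to right, and so speak of earlier and later \emph{visits} of addresses.

\begin{figure}[t]
\centering
\begin{tabular}{lll}
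task at $\alpha$ & premises & result\\\hline
$(\rho,\ret V)$ & & $\rho V$\\
$(\rho,\kw{sample})$ & & $\xi_\alpha$\\
$(\rho,\kw{noise})$ & & $\langle\alpha\rangle$\\
$(\rho,\letin xMN)$ & $(\rho,M)\Downarrow u$ at $\alpha0$, \ $(\rho[x\mapsto u],N)\Downarrow v$ at $\alpha1$ & $v$\\
$(\rho,\kw{case}\ V\ \kw{of}\dots)$ & $\rho V=\kappa(\vec u)$, \ $(\rho[\vec x\mapsto\vec u],M_\kappa)\Downarrow v$ at $\alpha0$ & $v$\\
$(\rho,\kw{choose}_p(\vec V;\vec M))$ & $(\rho,M_{\omega(\alpha)})\Downarrow v$ at $\alpha0$ & $v$\\
$(\rho,\letrec HN)$ & $(\rho_{H,\alpha},N)\Downarrow v$ at $\alpha0$ & $v$\\
$(\rho,V\,W)$ & $\rho V\cdot\rho W\Downarrow v$ at $\alpha0$ & $v$\\
$\langle\lambda x.M,\rho\rangle\cdot u$ & $(\rho[x\mapsto u],M)\Downarrow v$ at $\alpha0$ & $v$\\
$\langle H,\rho,\beta,i\rangle\cdot()$ & $(\rho_{H,\beta},M_i)\Downarrow v$ at $\beta i$ & $v$\\
$\langle\beta\rangle\cdot u$ & (a \emph{lookup} with key $u$) & $\xi_\alpha$
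\end{tabular}
\caption{Evaluation. Only the rule for cells leaves the current address.}\label{fig:eval}
\end{figure}

\begin{lemma}\label{lem:det}
Consider the derivation of a closed term at a root.
\begin{enumerate}
\item Every proper prefix of a visited address has been visited earlier.
\item If a cell $\langle H,\rho,\beta,i\rangle$ occurs, then $\beta$ has been visited with a task $(\rho,\letrec HN)$.
\item All visits of an address have the same task, hence the same derivation and result.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on time. Cells are made by the rule for $\kw{letrec}$, and by the rule for cells, which keeps $H$, $\rho$ and $\beta$. This gives (2).

An address $\alpha j$ is visited either as a premise of a task at $\alpha$, or through a cell created at $\alpha$. This gives (1). In the second case the task at $\alpha$ is a $\kw{letrec}$ and $j\ge1$, whereas the premise of a $\kw{letrec}$ has $j=0$. By induction the task at $\alpha$ is unique, and in both cases it determines the task at $\alpha j$.
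\end{proof}

\subsection{Observational equivalence}

A \emph{run} of a closed term $M:1$ consists of two things. The first is an oracle with which $M$ has a derivation, and whose domain is exactly the set of addresses at which it is consulted. The second is an equivalence relation $\approx$ on the addresses of lookups, relating only lookups in the same table.

We identify $\xi_\alpha$ with $\xi_{\alpha'}$ when $\alpha\approx\alpha'$, and let $\Xi$ be the resulting finite set of symbols produced by samples and lookups. The \emph{density} $k$ of the run is the product of the following factors:
\begin{itemize}
\item $p_{\omega(\alpha)}(\rho\vec V)$, once for each address $\alpha$ whose task is a choice;
\item the indicator of the condition that two lookups in the same table have equal keys exactly when they are related by $\approx$.
\end{itemize}
We set
\[
\Pr(M)=\sum_{\text{runs}}\ \int_{[0,1]^\Xi}k(\xi)\,d\xi .
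\]

This is the termination probability of the usual lazy interpreter. Indeed, attach two independent uniform variables to every address. Use the first for a sample, or for a lookup with a new key, and the second to resolve a choice. Representing each $\approx$-class by its earliest address, the integral above is the probability that evaluation follows the given run. Distinct runs give disjoint events, so $\Pr(M)\le1$. By Lemma~\ref{lem:det}, storing the result of a cell in place of recomputing it changes nothing. A cell forced during its own evaluation has no finite derivation.

Two terms $M,M'$ with the same typing are \emph{observationally equivalent}, written $M\sim M'$, if $\Pr(K[M])=\Pr(K[M'])$ for every context $K$ that makes them closed terms of type $1$.

\subsection{Examples}\label{sec:ex}

\paragraph{Recursion and laziness.}
Recursive functions are obtained from cells $g=\ret\lambda x.M$ in which $M$ forces $g$. Each call of such a function makes fresh choices. In contrast, $\letrec{x=M}\ret x$ is a thunk that makes the choices of $M$ once.

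\paragraph{A random walk.}
Let streams have type $\kw{Rec}\,\zeta\cdot{!}(\R\otimes\zeta)$. Omitting $\kw{fold}$, define recursively
\[
\kw{step}\ s=\letin{(x,s')}{s()}\letin u{\kw{sample}}\letrec{t=\kw{step}\ s'}\ret(x+u,t).
\]
Then $\letrec{w=\ret(0,t),\ t=\kw{step}\ w}\ret w$ is one trajectory of a random walk. Each entry is computed from the remembered value of the previous one.

\paragraph{Feedback.}
Put $X=\cos2\pi\theta$ and $Y=\sin2\pi\theta$, and consider the polynomials
\[
g_\theta(u)=\tfrac18\bigl((1+u)^2+(1-u^2)X+2uY\bigr),\qquad
g'_\theta(u)=\tfrac18\bigl((1+u)^2+(1+u^2)X\bigr).
\]
Each has nonnegative coefficients with sum at most $1$. Writing $g_\theta(u)=\sum_ic_i(\theta)u^i$, define $F:{!}1\Rightarrow{!}1$ by
\[
F=\lambda h.\,\letin\theta{\kw{sample}}\ret\lambda\_.\bigl(c_0(\theta)\cdot\ret()+c_1(\theta)\cdot h()+c_2(\theta)\cdot(h();h())\bigr),
\]
and define $F'$ in the same way from $g'$. With $h=\lambda\_.(\frac12\cdot x()+\frac12\cdot y())$ and $Q=(\letin q{r()}q())$, let
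\[
C=\lambda f.\,\letrec{r=f\,h,\ x=Q,\ y=Q}x();y().
\]
The term $C\,F$ terminates when $x$ demands only $y$, $y$ demands only $x$, and one of the two makes no demand. Hence
\[
\Pr(C\,F)=\mathbb E\bigl[2g_\theta(0)g_\theta(\tfrac12)-g_\theta(0)^2\bigr]=\tfrac{15}{256},\qquad\text{and likewise}\qquad\Pr(C\,F')=\tfrac{17}{256}.
\]

\section{Demand Diagrams}\label{sec:model}

\subsection{Points and positions}

A \emph{skeleton} of type $\varphi$ is a finite tree of constructors whose leaves of type $\R$ or of function type are left blank. Real leaves are called \emph{slots}, and function leaves \emph{ports}. Every machine value is a skeleton filled with expressions and functions, in a unique way.

A \emph{point} of $\varphi$ is a skeleton in which every port carries a finite set of \emph{calls}. A call $c$ at a port of type $\varphi'\Rightarrow\psi'$ has an argument $\arg c$, which is a point of $\varphi'$, and a result $\res c$, which is a point of $\psi'$. The definition is inductive, so points are finite trees. The leaves of the skeletons of $\arg c$ and $\res c$ are the leaves \emph{of} $c$, and $c$ is the \emph{parent} of the calls at its ports. An isomorphism of points preserves all this structure; it may permute the calls at a port. Sums over points range over one representative of each of the countably many isomorphism classes. At types without $\R$, these classes form the webs used in~\cite{ET}.

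A \emph{position} $a\to b$ of type $\varphi\Rightarrow\psi$ is a single call $\star$, the \emph{root call}, with argument $a$ and result $b$. Its calls are \emph{incoming} or \emph{outgoing}. The root call is incoming. A call at a port of $\res e$ has the polarity of $e$, and a call at a port of $\arg e$ has the opposite polarity.

An incoming call \emph{receives} its argument and \emph{sends} its result. An outgoing call sends its argument and receives its result. We use the same words for their leaves. Thus the calls at a received port are outgoing, and the calls at a sent port are incoming. We regard received slots as symbols.

\subsection{Diagrams and their composition}

\begin{definition}
A \emph{diagram} $\delta=(I,\Xi,k,E)$ on a position consists of:
\begin{itemize}
\item a set $I(c)$ of outgoing calls for each incoming call $c$, its \emph{demands};
\item a finite set $\Xi$ of random symbols, considered up to renaming;
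\item a Borel function $k$ of $\Xi$ and of the received slots, with values in $[0,1]$;
\item an expression $E_x$ in these same symbols for each sent slot $x$.
\end{itemize}
\end{definition}

In a diagram, a call $e$ \emph{uses} a call $e'$ in each of the following cases:
\begin{enumerate}
\item[(U1)] $e$ is outgoing and $e'$ is its parent;
\item[(U2)] for some slot $x$ sent by $e$, the support of $E_x$ contains a slot received by $e'$;
\item[(U3)] $e$ is incoming and $e'\in I(e)$.
\end{enumerate}
For an incoming call $c$, let $N_\delta(c)$ be the least set of outgoing calls that contains every outgoing call used by $c$ or by a member of $N_\delta(c)$. In particular $I(c)\subseteq N_\delta(c)$.

\begin{definition}
A diagram is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] Every outgoing call belongs to some $I(c)$.
\item[(A2)] The relation ``uses'' has no cycle consisting of outgoing calls.
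\item[(A3)] The incoming calls can be listed, starting with $\star$, so that each $c\ne\star$ comes after its parent if that parent is incoming, and after some call that demands its parent otherwise.
\item[(A4)] There are a tree order $\preceq$ on the incoming calls, with least element $\star$, and a map $s$ from calls to incoming calls that fixes the incoming calls, such that:
\begin{itemize}
\item the immediate predecessor of an incoming $c\ne\star$ is $s(e)$, where $e$ is the parent of $c$;
\item $s(e')\preceq s(e)$ whenever $e$ uses $e'$.
\end{itemize}
\end{enumerate}
A \emph{test} is an admissible diagram $\tau$ with $\Xi=\emptyset$, $k=1$ and $I=N_\tau$.
\end{definition}

One should read $s(e)$ as the function body in which $e$ is written, and $\preceq$ as the nesting of bodies.

If $\delta$ is admissible and $\xi\in[0,1]^\Xi$, let $\tau(\delta,\xi)$ be obtained by replacing $I$ with $N_\delta$, replacing $k$ with $1$, and substituting the numbers $\xi$ for the random symbols. This is a test. Conditions (A1) to (A3) survive the enlargement of $I$, and (A4) survives by transitivity of $\preceq$.

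Let $\delta$ be a diagram on $a\to b$ and $\delta'$ a diagram on $b\to a'$. Each call in $b$ is outgoing in one position and incoming in the other. Each slot $x$ in $b$ is sent in exactly one of them, which supplies an equation $x=E_x$. We say that $\delta$ and $\delta'$ are \emph{compatible} if both of the following graphs are acyclic:
\begin{itemize}
\item the \emph{demand graph} on calls, with an edge $c\to d$ when $d\in I(c)$ or $d\in I'(c)$;
\item the graph on the slots in $b$, with an edge $x\to y$ when $y$ is in the support of $E_x$.
\end{itemize}
In this case the equations can be solved by substitution, and we define $\delta'\circ\delta$ on $a\to a'$ as follows. The demands of an incoming call are the outgoing calls of $a\to a'$ reachable from it in the demand graph, where the new root call stands for both old ones. The random symbols are $\Xi\sqcup\Xi'$ and the density is $kk'$. The slots in $b$ are eliminated from the density and the expressions by substitution.

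A \emph{family} $A$ of type $\varphi\Rightarrow\psi$ assigns to each position a countable formal sum of diagrams with nonnegative coefficients, in a way invariant under isomorphism. We compose families by the bilinear formula
\begin{equation}\label{eq:comp}
(B\circ A)(a\to a')=\sum_b\frac1{|\Aut b|}\ \sum_{\delta\in A(a\to b)}\ \sum_{\delta'\in B(b\to a')}\delta'\circ\delta ,
\end{equation}
keeping only the compatible pairs whose composite satisfies (A3).

\subsection{Interpreting terms}

Fix a closed value $F:\varphi\Rightarrow\psi$ and a position of its type. We allow received ports as machine values, and received slots as symbols. For a call $e$, let $e^\circ$ be the skeleton received by $e$, filled with its own slots and ports. Oracles may now also map addresses to outgoing calls, each call being taken at most once. We add one rule to Figure~\ref{fig:eval}.

\begin{quote}
\emph{Port rule.} Let $o$ be a received port. The task $o\cdot v$ at $\alpha$ has result $d^\circ$, provided $d=\omega(\alpha)$ is a call at $o$ and $v$ has the skeleton of $\arg d$. We say that $d$ is \emph{issued} at $\alpha$. Each leaf sent by $d$ is \emph{assigned} the corresponding component of $v$.
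\end{quote}

The incoming calls serve as roots of addresses. An \emph{execution} treats each of them once, in some order starting with $\star$. For $\star$ it evaluates $F\cdot\star^\circ$ at the root $\star$. For $c\ne\star$, the port of $c$ must already have been assigned a value $u$, and the execution evaluates $u\cdot c^\circ$ at the root $c$. In both cases the result must have the skeleton sent by the call, and its components are assigned to the leaves of this skeleton.

Lemma~\ref{lem:det} holds for an execution, and even for two executions with the same oracle performed in succession. Moreover, each sent leaf is always assigned the same value. There is one new case in the induction. The task at a root $c\neq\star$ is determined by the value of its port. That value is read from the task at the unique address issuing the parent of $c$, or from the result at the root of that parent, and these were visited earlier. Consequently, derivations and assigned values do not depend on the order of execution.

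A \emph{run of $F$ on the position} is a pair $(\omega,\approx)$. The oracle $\omega$ must admit an execution that issues every outgoing call and consults exactly the domain of $\omega$, and $\approx$ is as before. The run has a diagram:
\begin{itemize}
\item $I(c)$ is the set of calls issued in the derivation at the root $c$, including inside the cells it forces;
\item $\Xi$ and $k$ are defined as for closed terms;
\item $E_x$ is the expression assigned to $x$.
\end{itemize}
The family $\D(F)$ sends each position to the sum of the diagrams of the runs on it.

\begin{lemma}\label{lem:adm}
The diagram of a run is admissible.
\end{lemma}
\begin{proof}
Conditions (A1) and (A3) hold by definition. The leaves received by an outgoing call $d'$ first appear when $d'$ is issued. If an outgoing call $d$ uses $d'$, one of these leaves occurs in the task that issues $d$. So $d'$ is first issued before $d$, which proves (A2).

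For (A4), let $s(d)$ be the root of the address that issues $d$. If $c\ne\star$ is incoming with parent $e$, then $s(e)$ is executed before $c$, by Lemma~\ref{lem:det}(1). Taking $s(e)$ as the predecessor of $c$ therefore defines a tree order $\preceq$.

We define by induction when a machine value is \emph{$c$-local}.
\begin{itemize}
\item A leaf received by $e$ is $c$-local if $s(e)\preceq c$.
\item An expression is $c$-local if the slots in its support are. A table is always $c$-local.
\item A constructed value, an environment or a closure is $c$-local if its components are.
\item A cell $\langle H,\rho,\beta,i\rangle$, where $\beta$ has root $c'$, is $c$-local if $c'\preceq c$ and $\rho$ is $c'$-local.
\end{itemize}
This property is upward closed in $c$. Call a task or a result \emph{local} if its values are $c$-local, where $c$ is the root of its address.

By induction on derivations, if a task is local then so are all the tasks and results in its derivation. Three rules need comment. A $\kw{letrec}$ creates cells with the current root and a local environment. Forcing a $c$-local cell leads to a $c'$-local task at a root $c'\preceq c$, whose result is $c'$-local and hence $c$-local. The port rule returns leaves received by a call $d$ for which $s(d)$ is the current root.

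It follows, by induction along the execution, that every task at a root is local. Indeed, the value of the port of $c$ is local at the predecessor of $c$, and $c^\circ$ is $c$-local. Locality gives $s(e')\preceq s(e)$ in cases (U1) and (U2). For (U3), the root can only decrease when passing from a task to one of its premises.
\end{proof}

Now let $V:\varphi$ be a closed value and $a$ a point of $\varphi$. Let $S_a$ be the set of slots sent in the position $()\to a$, and let $\tau$ be a test on $a\to()$. Suppose that a diagram $\delta=(I,\Xi,k,E)$ on $()\to a$ is compatible with $\tau$. Their equations express every slot in $a$, and hence $k$, as a Borel function of $\xi\in[0,1]^\Xi$. Write $\langle\delta,\tau\rangle$ for the image of the measure $k\,d\xi$ under the resulting map $[0,1]^\Xi\to\mathbb R^{S_a}$. For incompatible pairs put $\langle\delta,\tau\rangle=0$.

\begin{definition}
The \emph{denotation} of $V$ is the collection of measures
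\[
\sem V_{a,\tau}=\sum_{\delta\in\D(\overline V)(()\to a)}\langle\delta,\tau\rangle .
\]
For a term $M$ typed in a context with variables $\vec x$, we put $\sem M=\sem{\lambda\vec x.M}$.
\end{definition}

The indices $(a,\tau)$ depend only on the type. The denotation is invariant under simultaneous transport of $a$ and $\tau$ along an isomorphism.

\subsection{Examples of term interpretations}\label{sec:exden}

Consider the functions $F$ and $F'$ of Section~\ref{sec:ex}, on a position with $n$ calls to the argument and $m$ calls to the result. Forget the demands and add the masses $\int k\,d\xi$ of all diagrams. For $F$ this gives $n!$ times the coefficient of $u^n$ in $\mathbb E[g_\theta(u)^m]$.

We have $(1-u^2)^2+(2u)^2=(1+u^2)^2$, and the law of $(X,Y)$ is invariant under rotations. So $g_\theta(u)$ and $g'_\theta(u)$ have the same law for every real $u$. Hence $F$ and $F'$ give the same total mass to every position, although $C$ separates them. A semantics that records only these masses cannot be sound for recursive sharing.

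On the other hand, let
\[
M=\letin r{\kw{sample}}\ret\lambda x.\,[x=r],\qquad M'=\ret\lambda x.\,\ret\kw{false},
\]
where $[x=r]$ returns the truth value of the equation. No slot is sent at this type, so a test can only supply constants for $x$. Finitely many constants almost surely differ from the samples. Both denotations thus have mass $1$ at the points where all answers are false, and mass $0$ at the others. So $\sem M=\sem{M'}$. Theorem~\ref{th:fa} will give $M\sim M'$, which is the privacy equation of~\cite{SSSW}, here for contexts with recursion, sharing and tables.

\section{Adequacy}\label{sec:adequacy}

A run of $F$ treats incoming calls one after another and answers outgoing calls at once. In an actual interaction, the calls of two programs are nested and may come back to a cell under evaluation. The next theorem reconciles the two descriptions.

\begin{theorem}[Composition]\label{th:comp}
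For closed values $F:\varphi\Rightarrow\psi$ and $G:\psi\Rightarrow\varphi'$, we have
\[
\D(G\circ F)=\D(G)\circ\D(F).
\]
Moreover, for each pair $(\delta,\delta')$ that contributes to the right-hand side, the demand graph remains acyclic when $I$ and $I'$ are replaced by $N_\delta$ and $N_{\delta'}$.
\end{theorem}

Fix a position $a\to a'$, and call its calls and leaves \emph{external}. A \emph{matching} consists of a point $b$, a run of $F$ on $a\to b$ and a run of $G$ on $b\to a'$, whose diagrams contribute to~\eqref{eq:comp}. We will construct a bijection between the runs of $G\circ F$ and the isomorphism classes of matchings, where isomorphisms act on $b$ only.

\subsection{Monitored evaluation}

We first make the interface between $F$ and $G$ visible. Add a letter $\sharp$ to addresses, and a new kind of function value $\kw{wrap}(o,u)$, where $o$ is a name. To \emph{export} a value under a label $\ell$, name its leaves $(\ell,1),(\ell,2),\dots$ and do the following:
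\begin{itemize}
\item replace a function $u$ at the leaf $o$ by $\kw{wrap}(o,u)$;
\item replace an expression at the leaf $x$ by the new symbol $x$, and keep the expression as the definition of $x$.
\end{itemize}
The task $\kw{wrap}(o,u)\cdot v$ at $\alpha$ is called a \emph{crossing}. It exports $v$ under $(\alpha,\mathrm{arg})$, applies $u$ to the exported value at the address $\alpha\sharp$, and returns the result exported under $(\alpha,\mathrm{res})$.

A \emph{monitored run} is defined like a run of $G\circ F$, except for the treatment of $\star$. We evaluate $F\cdot\star^\circ$ at a root $\star_F$, export the result under a fixed label, and apply $G$ to it at a root $\star_G$. The diagram is computed by unfolding the definitions of the new symbols. Lemma~\ref{lem:det} still holds, since a crossing has a single premise, determined by its task.

Monitored runs correspond bijectively to runs of $G\circ F$, with the same diagrams. In one direction, erase the wrappers and the letters $\sharp$, unfold the definitions, and replace $\star_F,\star_G$ by the addresses where $G\circ F$ applies $F$ and $G$. Visited addresses are closed under prefixes, the only child of a crossing $\alpha$ is $\alpha\sharp$, and no other address has a child ending in $\sharp$. Hence erasure is injective on the visited addresses that are not crossings, and it transports the oracle, the random symbols and $\approx$.

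In the other direction, consult the given oracle at erased addresses. Each original application is then preceded by finitely many crossings, and all other steps are unchanged.

\subsection{Splitting a monitored run}

Given a monitored run, define a point $b$ as follows. Its skeleton is that of the result at $\star_F$. Its calls are the addresses of crossings. If the task at $\alpha$ is $\kw{wrap}(o,u)\cdot v$, the call $\alpha$ is placed at the port $o$, and its two skeletons are those exported at $\alpha$. A port is created before any crossing at it, so $b$ is a finite tree.

Each address has an \emph{owner}. The root $\star_F$ and the incoming calls in $a$ belong to $F$. The root $\star_G$ and the incoming calls in $a'$ belong to $G$. Each letter $\sharp$ switches the owner.

Say that a value \emph{belongs to $F$} if two conditions hold. Outside wrappers, its cells, tables and random symbols have addresses owned by $F$, and its ports, slots and wrapper names are received in $a\to b$. The contents of its outermost wrappers belong to $G$, in the symmetric sense. By induction on time, the values in a task or result belong to the owner of its address, because values change sides only by being exported.

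Now cut the derivations at the crossings. Replace $\kw{wrap}(o,u)$ by the port $o$, and read a crossing at $\alpha$ as the port rule issuing the call $\alpha$. Read an address $\alpha\sharp w$, where $w$ contains no $\sharp$, as the word $w$ after the root $\alpha$. The addresses owned by $F$ then form a run of $F$ on $a\to b$, and the others form a run of $G$ on $b\to a'$.

To obtain executions, list the incoming calls of each side by first visit. The port of such a call $c$ was assigned before $c$ was visited, within the derivation of an incoming call of the same side that had been entered earlier. So this order is allowed. The relation $\approx$ splits because each table is used only by its owner.

Order the calls by the time of their first return. Suppose that, on either side, a call $e$ uses an outgoing call $e'$. In cases (U1) and (U2), a leaf created by the return of $e'$ is present before $e$ returns. In case (U3), the derivation of $e'$ is part of that of $e$. So $e'$ first returns before $e$ does. Consequently
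\begin{equation}\label{eq:acyc}
\text{the graph of }N_\delta\text{ and }N_{\delta'}\text{ is acyclic.}
\end{equation}
Also, the definition of a slot mentions only slots created earlier. Hence $\delta$ and $\delta'$ are compatible.

The external calls issued in a monitored derivation are exactly those reached by following demands through crossings. Therefore $\delta'\circ\delta$ is the diagram of the monitored run. In particular it satisfies (A3), and we have obtained a matching.

\subsection{Splicing a matching}

Conversely, take a matching. Wherever one run issues a call $d$ in $b$, insert as a premise the derivation of the other run at the root $d$, and repeat. The demand graph is acyclic, so this produces finite trees. Traverse the trees at $\star_F$ and $\star_G$, and then those at the other external incoming calls, in an order given by (A3) for $\delta'\circ\delta$.

By (A1), every call in $b$ has a predecessor in the demand graph. By acyclicity, it is reachable from a root call or an external incoming call. So the traversal covers both runs entirely.

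Say that a leaf of the argument of a call is \emph{created} when the traversal enters the call, and a leaf of its result when the call returns. The top-level leaves of $b$ are created by the return of $\star_F$. At its creation, a leaf in $b$, or an external sent leaf, is assigned a value that has just appeared in the traversal. By uniqueness of assigned values, this is its value in the run that sends it.

We claim that every leaf occurring in a task or result has already been created, and that every cell occurring there has an address already visited. This follows by induction along the traversal. The only steps to examine are the entries into incoming calls.
\begin{itemize}
\item The port of a call in $b$ occurs in the task that issues it, so it has been created.
\item The port of an external incoming call has been created because of the order given by (A3).
\end{itemize}
In both cases, the function being applied is therefore a value that appeared earlier, and the leaves of the argument are created on entry.

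We can thus translate the traversal step by step into a monitored execution. If a call $d$ in $b$ is issued at $\alpha$, translate the address $dw$ to $t(\alpha)\sharp w$, where $t(\alpha)$ is the translation of $\alpha$, which is already defined. Addresses at the other roots are unchanged. Translate a port in $b$ to the wrapper around the translation of its value, and rename the slots in $b$ accordingly. The inserted steps become crossings, and the other steps keep their rules.

The map $t$ is injective. Indeed, an address $t(\alpha)\sharp w$ determines $w$ and, by induction on length, $\alpha$, and then the oracle at $\alpha$ determines $d$. So $t$ transports the two oracles and equivalence relations to a monitored run.

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Splicing after splitting restores the monitored run. Splitting after splicing restores the matching, with the call issued at $\alpha$ renamed $t(\alpha)$. This renaming is injective and does not depend on the original names of the calls in $b$. So isomorphic matchings give the same monitored run, and a matching has no nontrivial automorphism.

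For fixed $b$, the group $\Aut b$ therefore acts freely on the matchings, and its orbits correspond to the runs of $G\circ F$ whose interface is isomorphic to $b$. Diagrams correspond by composition. This is formula~\eqref{eq:comp}. The last assertion of the theorem is~\eqref{eq:acyc}.
\end{proof}

\subsection{Compositionality and adequacy}

\begin{lemma}\label{lem:admin}
Let $V$ be a closed value.
\begin{enumerate}
\item The diagrams of $\overline V$ on $()\to a$ are obtained as follows. The point $a$ must have the skeleton of $V$, whose reals fill the top-level slots. For each call $c$ at a top-level port, filled in $V$ by $F$, one chooses a diagram of $\D(F)$ on the position $c$. One takes the disjoint union of these diagrams and multiplies their densities. The root call has no demand.
\item If $f$ is the only free variable of $N$, then $\D(\lambda\_.N[V/f])=\D((\lambda f.N)\circ\overline V)$.
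\item Replacing a subterm $M$ by $(\lambda\vec x.M)\,\vec x$ does not change $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the components of $V$ are closed. By induction along an execution, the tasks for $c$ and its descendants mention only their own leaves and visit only addresses rooted among them. So a run is the same thing as a separate run for each $c$.

For (2) and (3), the two evaluations have the same steps, apart from finite deterministic computations that pass $V$, or the tuple $\vec x$, through a variable. These computations make no choice, sample, lookup or outgoing call, and each continues with the original term. They insert fixed words into the addresses of the remaining tasks, and this renaming of addresses is injective. Corresponding tasks have the same skeletons and expressions, so the runs correspond and have the same diagrams.
\end{proof}

For any context $K$, Theorem~\ref{th:comp} and Lemma~\ref{lem:admin} give
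\[
\D\bigl(\overline{\lambda\vec y.K[M]}\bigr)=\D\bigl(\lambda f.\,\ret\lambda\vec y.K[f\,\vec x]\bigr)\circ\D\bigl(\overline{\lambda\vec x.M}\bigr).
\]
The same holds for contexts with several holes, with a tuple of functions in place of $f$. By part (1), the families $\D(F)$ and $\D(\overline F)$ determine each other. Thus each construct of the language, including $\kw{letrec}$, acts on the families of its subterms by disjoint unions followed by composition with a fixed family.

\begin{theorem}[Adequacy]\label{th:adeq}
For closed values $V:\varphi$ and $C:\varphi\Rightarrow1$,
\begin{equation}\label{eq:adeq}
\Pr(C\,V)=\sum_a\frac1{|\Aut a|}\sum_{\delta'\in\D(C)(a\to())}\int_{[0,1]^{\Xi'}}\int_{\mathbb R^{S_a}}k'(\xi',x)\ \sem V_{a,\tau(\delta',\xi')}(dx)\,d\xi' ,
\end{equation}
where $\Xi'$ and $k'$ are the random symbols and the density of $\delta'$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:admin}(2), $\Pr(C\,V)$ is the total mass of $\D(C\circ\overline V)$ on $()\to()$. On this position (A3) is automatic. By Theorem~\ref{th:comp}, this mass is the sum over $a$, with weight $1/|\Aut a|$, of the masses of the diagrams $\delta'\circ\delta$ for compatible $\delta\in\D(\overline V)(()\to a)$ and $\delta'\in\D(C)(a\to())$.

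By Lemma~\ref{lem:adm}, each $\tau(\delta',\xi')$ is a test. The diagram $\delta$ is compatible with $\delta'$ if and only if it is compatible with this test. One implication holds because $I'(c)\subseteq N_{\delta'}(c)$, and the other is the last assertion of Theorem~\ref{th:comp}.

For fixed $\xi'$, the equations of $\delta'$ are those of $\tau(\delta',\xi')$. So the mass of $\delta'\circ\delta$ is
\[
\iint k'(\xi',x)\ \langle\delta,\tau(\delta',\xi')\rangle(dx)\,d\xi' .
\]
Summing over $\delta$ gives~\eqref{eq:adeq}. Measurability and the exchanges of sums and integrals are given by Tonelli's theorem.
\end{proof}

\section{Full Abstraction}\label{sec:fa}

\subsection{Outline of the proof}

Adequacy shows that $\sem V$ determines all observations of $V$. For the converse, fix a point $a$, a test $\tau=(I,\emptyset,1,E)$ on $a\to()$, and a Borel set $U_x\subseteq\mathbb R$ for each $x\in S_a$. We must recover $\sem V_{a,\tau}(\prod_xU_x)$ from termination probabilities.

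We write a program with one function body for each incoming call of $\tau$, and one cell for each outgoing call. Condition (A4) tells us how to nest the bodies, and where to declare the cells so that everyone who needs them can share them.

A function cannot know which of the calls at its port it is answering. It therefore guesses the call $c$ with probability $t_c$. The termination probability becomes a power series in the parameters $t_c$. Its coefficient of $\prod_ct_c$ collects the interactions in which each guess is made exactly once, and these turn out to be the copies of $\tau$.

\subsection{Testing terms}

Choose $\preceq$ and $s$ as in (A4). Let $t=(t_c)$ be nonnegative numbers with sum at most $1$, indexed by the incoming calls $c\ne\star$. Introduce a variable $z_c$ for each incoming call and a cell variable $y_d$ for each outgoing call. We use three abbreviations, all definable with $\kw{let}$, $\kw{case}$ and $\kw{choose}$.
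\begin{itemize}
\item Let $\ell$ be a leaf received by $e$. The term $\kw{get}_\ell$ evaluates $\ret z_e$ if $e$ is incoming and $y_e()$ if $e$ is outgoing, and returns the component at $\ell$.
\item The term $\kw{check}_e(r)$ diverges unless $r$ has the skeleton received by $e$ and, for each slot $x$ of this skeleton, the component of $r$ at $x$ lies in $U_x$. Otherwise it returns $()$.
\item The term $\kw{send}_e$ first runs $\kw{get}_y$ for all $y$ in the supports of the $E_x$, where $x$ ranges over the slots sent by $e$. It then returns the skeleton sent by $e$, with the value of $E_x$ at each slot $x$ and the function $P_o$ at each port $o$.
\end{itemize}
For a sent port $o$, an outgoing call $d$ at a port $o'$, and an incoming call $c$, define
\begin{align*}
P_o&=\lambda z.\sum_{c\text{ at }o}t_c\cdot B_c[z/z_c],\\
A_d&=\letin g{\kw{get}_{o'}}\letin u{\kw{send}_d}\letin r{g\,u}\kw{check}_d(r);\ \ret r,\\
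B_c&=\kw{check}_c(z_c);\ \letrec{(y_d=A_d)_{s(d)=c}}\bigl(y_d();\bigr)_{d\in I(c)}\ \kw{send}_c .
\end{align*}
The cells in $I(c)$ are forced in an arbitrary fixed order. Finally, put $C_t=\lambda z_\star.B_\star$.

If $o$ is sent by $e$, then $P_o$ occurs in $B_{s(e)}$, within the scope of its $\kw{letrec}$. So the bodies directly nested in $B_c$ are those of the immediate successors of $c$ for $\preceq$, and the definition is well founded. The code for $e$ refers to the variable of another call $e'$ only when $e$ uses $e'$. In that case $s(e')\preceq s(e)$, so the variable is in scope. Hence $C_t$ is a closed value of type $\varphi\Rightarrow1$.

The only functions that $C_t$ sends are closures of the $P_o$. The only functions it applies are cells and received ports. So in a run of $C_t$ on any position $a'\to()$, every incoming call other than the root makes exactly one guess $c$, and no other guess is made. The density of the run is the product of the corresponding $t_c$, times a function that does not depend on $t$. The set of runs and the rest of their diagrams do not depend on $t$ either. Call a run \emph{exact} if each incoming $c\ne\star$ of $a\to()$ is guessed exactly once.

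\begin{lemma}\label{lem:exact}
The exact runs of $C_t$ on $a'\to()$ are in bijection with the isomorphisms $\pi:a\to a'$. The diagram of the run associated with $\pi$ is the transport along $\pi$ of
\[
\Bigl(I,\ \emptyset,\ \prod_{c\ne\star}t_c\prod_{x\in S_a}\mathbf 1_{U_x}(x),\ E\Bigr).
\]
\end{lemma}
\begin{proof}
Take an exact run. Let $\pi(c)$ be the incoming call that guesses $c$, and let $\pi$ preserve the root call. Each $B_c$ is evaluated at exactly one address. So there is just one binding of each $z_c$ and one cell for each $y_d$. By (A1) this cell is forced. Its body issues exactly one call at its own application $g\,u$; call it $\pi(d)$. No other call is issued. Thus $\pi$ is a bijection on calls.

The skeleton sent by $\pi(e)$ is that sent by $e$, by the definition of $\kw{send}_e$. The received skeletons agree because $\kw{check}_e$ succeeds. So $\pi$ extends to leaves, and $\kw{get}_\ell$ returns $\pi(\ell)$.

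It follows that an outgoing call $d$ at $o'$ is mapped to a call at $\pi(o')$. The value assigned to a sent port $\pi(o)$ is a closure of $P_o$, which only guesses calls at $o$. So an incoming call at $o$ is mapped to a call at $\pi(o)$. Hence $\pi$ is an isomorphism.

The expressions and the density are as stated, by the definitions of $\kw{send}$ and $\kw{check}$. The body $B_c$ forces the cells of the outgoing calls that $c$ uses. The body $A_d$ forces the cells of the outgoing calls that $d$ uses. So the derivation at $\pi(c)$ issues exactly the calls in $\pi(N_\tau(c))=\pi(I(c))$.

Conversely, let $\pi$ be an isomorphism. Execute the calls $\pi(c)$ in an order given by (A3). Let $\pi(c)$ guess $c$, and let the cell $y_d$ issue $\pi(d)$. All skeletons match. Each evaluation terminates, since by (A2) the cells do not force one another cyclically. By (A3) each port is assigned before it is needed, and by (A1) every outgoing call is issued. This gives an exact run. Its oracle is determined by $\pi$, so the two constructions are inverse to each other.
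\end{proof}

\begin{lemma}\label{lem:coeff}
Let $V:\varphi$ be a closed value. Then $\Pr(C_t\,V)$ is a power series in $t$ with nonnegative finite coefficients. Its coefficient of $\prod_{c\ne\star}t_c$ is $\sem V_{a,\tau}(\prod_xU_x)$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:adeq} to $C_t$, and group the runs of $C_t$ by their monomial in $t$. This gives a power series with coefficients in $[0,\infty]$. Its sum is at most $1$ at some $t$ with positive coordinates, so the coefficients are finite.

The monomial $\prod_ct_c$ comes from the exact runs. By Lemma~\ref{lem:exact}, these occur only at the class of $a$, and there are $|\Aut a|$ of them. By invariance of $\sem V$ under isomorphism, each contributes $\sem V_{a,\tau}(\prod_xU_x)/|\Aut a|$.
\end{proof}

\begin{theorem}[Full Abstraction]\label{th:fa}
Let $M$ and $M'$ be terms of the same type in the same typing context. Then $M\sim M'$ if and only if $\sem M=\sem{M'}$.
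\end{theorem}
\begin{proof}
Put $V=\lambda\vec x.M$ and $V'=\lambda\vec x.M'$.

Suppose $\sem V=\sem{V'}$. Given a closing context $K$, let $C=\lambda f.K[f\,\vec x]$. By Lemma~\ref{lem:admin} and Theorem~\ref{th:adeq},
\[
\Pr(K[M])=\Pr(C\,V)=\Pr(C\,V')=\Pr(K[M']).
\]

Conversely, suppose $M\sim M'$, and fix $a$, $\tau$ and the sets $U_x$. The contexts $C_t\,(\lambda\vec x.[\ ])$ give $\Pr(C_t\,V)=\Pr(C_t\,V')$ for all rational $t$ in the simplex. These are two power series in finitely many variables that converge near the origin. They agree on a dense subset of a small open box in the positive orthant, so they have the same coefficients.

By Lemma~\ref{lem:coeff}, the measures $\sem V_{a,\tau}$ and $\sem{V'}_{a,\tau}$ are finite and agree on all Borel rectangles. They are therefore equal.
\end{proof}

The form of the testing terms gives two further results. By the \emph{discrete language} we mean the fragment without the type $\R$, in which all choices have constant rational probabilities. It is the language of~\cite{ET}, in uncurried form, extended with recursive sharing.

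\begin{corollary}
Contexts without $\kw{sample}$ and $\kw{noise}$ separate all inequivalent terms. The semantics is also fully abstract for the discrete language, with respect to its own contexts. In that language each point carries finitely many tests, and each $\sem M_{a,\tau}$ is a nonnegative real number.
\end{corollary}
\begin{proof}
The terms $C_t$ contain neither $\kw{sample}$ nor $\kw{noise}$. If the type does not involve $\R$, there are no slots, and $C_t$ belongs to the discrete language for rational $t$. A test is then just a relation between two finite sets of calls, and $\mathbb R^{S_a}$ is a single point.
\end{proof}

\end{document}
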